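# The Range of Inverse Magnetic Catalysis in Bose-Einstein Condensation of Relativistic Bound Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensation temperature $T_C$ of a dilute gas of neutral pairs of relativistic fermions in a magnetic field is studied analytically in the Gaussian approximation. Earlier work concluded from a few sample couplings that a weak field lowers $T_C$ in the strong coupling domain. We show that this happens only in a bounded range of couplings, which ends when the pair mass drops to $0.6092$ times the two-fermion threshold, whatever the cutoff. Just beyond this point the response is re-entrant: $T_C$ rises, falls below its zero field value, and rises again. For more deeply bound pairs, and for all couplings up to $4/5$ of the critical one, we prove that $T_C$ increases at every field for which the vacuum is stable. In the strong coupling domain it never falls below one third of its zero field value.

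## I. INTRODUCTION

A magnetic field acts on the chiral order of quantum chromodynamics (QCD) in two opposite ways. The reduced dimensionality of the lowest Landau level favors pairing, an effect known as *magnetic catalysis* [1]. Lattice simulations nevertheless find a transition temperature that decreases with the field [2], which is called *inverse magnetic catalysis*. One proposed cause is the slow transverse motion of neutral composite bosons, which strengthens their fluctuations [3].

Feng, Hou and Ren [4] isolated this competition in the Bose-Einstein condensation (BEC) of neutral pairs of nonrelativistic fermions. Feng, Hou, Ren and Wu [5] extended the analysis to Dirac fermions of mass $m$. At low fermion density $n$, they obtained the pair spectrum and the condensation temperature

$$
\omega=\frac{p_3^2+\kappa{\bf p}_\perp^2}{4\bar\mu},\qquad T_C=\left[\frac{\kappa n}{2\zeta(3/2)}\right]^{2/3}\frac{\pi}{\bar\mu},\tag{1}
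$$

where $2\bar\mu$ is the pair mass. They proved that $\kappa\le1$ and that $\bar\mu$ decreases with the field. The behavior of $T_C$ was inferred from a weak field expansion evaluated at two couplings and from numerical solutions. They reported catalysis at weak coupling, and inverse catalysis followed by catalysis at strong coupling.

The same fermion loop has since been used for the mass and the transverse velocity of the neutral pion [6,7]. At zero field, its cutoff logarithm has been identified with an effective range [8]. To our knowledge, the classification of $T_C(B)$ in [5] has been neither proved nor revised.

In this paper we show that the strong coupling domain contains at least three regimes. With $2\bar\mu_0$ the pair mass at zero field, a weak field lowers $T_C$ if and only if $F(\bar\mu_0^2/m^2)\le0$, where

$$
F(u)=(9-22u+10u^2)\frac{\sin^{-1}\sqrt u}{\sqrt{u(1-u)}}-3.\tag{2}
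$$

This condition reads $\bar\mu_0\ge\mu_*\simeq0.6092\,m$. Slightly below $\mu_*$, inverse catalysis occurs between two intervals of catalysis. For $\bar\mu_0\le m/2$ it occurs at no field. We also bound the size of the effect, and we prove the monotonicity reported in [5] for most of the weak coupling domain. All Landau levels are retained.

Section II recalls the model and its gap equation, and Section III reduces the fluctuation coefficients to a form suited to inequalities. The condensation temperature is analyzed in Section IV, and Section V concludes. The longer proofs are given in Appendices A to D. We set $m=1$ in the calculations, and the subscripts $u,h,v,\xi$ denote partial derivatives.

## II. THE MODEL AND ITS GAP EQUATION

The Lagrangian density of [5] is

$$
{\cal L}=\sum_{\alpha=\pm}\bar\psi_\alpha\left[i\gamma^\nu(\partial_\nu-i\alpha eA_\nu)-m+\mu\gamma^0\right]\psi_\alpha+G\,\bar\psi_+i\gamma^5\psi_-^C\,\bar\psi_-^Ci\gamma^5\psi_+ .\tag{3}
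$$

Let $u=\mu^2$, $\epsilon^2=1-u$ and $h=eB$. For $T\ll m-\mu$, the gap equation at the transition, Eq. (21) of [5], is

$$
\frac{2\pi^2}{G}=h\sum_sC_s\sum_{l\ge0}(2-\delta_{l0})\int_0^\infty\frac{E\,dp_3}{E^2-u},\qquad E^2=p_3^2+2lh+M_s^2 .\tag{4}
$$

The Pauli-Villars parameters obey $C_0=M_0=1$ and $\sum_sC_s=\sum_sC_sM_s^2=0$. As in [5], inverse powers of the regulator masses are dropped, and the quadratic divergence is absorbed into a coupling $G_R>0$. The cutoff then enters only through $L=\ln\Lambda^2=-\sum_sC_s\ln M_s^2$. **We assume $L\ge9$**, which includes the values $\Lambda=100$ and $1000$ used in [5].

Let $w=1-v^2$, $D=1-uw$, $\xi=\lambda h$ and $c=\xi\coth\xi$. We define

$$
\langle X\rangle=\int_0^1dv\int_0^\infty d\lambda\,e^{-\lambda D}X,\tag{5}
$$

$$
\phi(h)=\int_0^\infty\frac{d\lambda}{\lambda}e^{-\lambda}(c-1),\quad J(h)=\int_0^\infty\frac{d\lambda}{\lambda^2}e^{-\lambda}(c-1),\quad Y=\int_0^1dv\left[\phi\!\left(\frac hD\right)-\ln D\right].\tag{6}
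$$

The integrand of (4) equals $1/E+u/[E(E^2-u)]$, and the second term integrates to $u\int_0^1dv/(2lh+M_s^2-uw)$. Summing the Landau levels in proper time, we obtain

$$
g\equiv\frac{2\pi^2}{G_R}=P(u,h)\equiv u(L+Y)+\tfrac12J .\tag{7}
$$

We shall need the elementary integrals $K_j(u)=\int_0^1dv\,D^{-j}$. They satisfy

$$
K\equiv K_1=\frac{\sin^{-1}\sqrt u}{\sqrt{u(1-u)}},\qquad 2j\epsilon^2K_{j+1}=1+(2j-1)K_j,\qquad uK_j'=j(K_{j+1}-K_j).\tag{8}
$$

The Taylor coefficients of $K$ are $k_0=1$ and $k_j=2jk_{j-1}/(2j+1)$, so $K\ge1$ and $\epsilon^2K\le1-u/3$. At zero field $Y=2-2\epsilon^2K$, and

$$
P_0(u)\equiv P(u,0)=u(L+2-2\epsilon^2K),\qquad a_0(u)\equiv P_0'=L+1+(2u-1)K\ge L+uK .\tag{9}
$$

The critical coupling $G_R^C$ corresponds to $g_C=P_0(1)=L+2$. In the strong coupling domain $g<g_C$, the zero field solution $u_0=\bar\mu_0^2$ decreases from 1 to 0 as $G_R$ grows.

The function $P$ increases in both arguments. For $h>0$ it runs from $J/2$ at $u=0$ to infinity at $u=1$; see (A5). Hence (7) has exactly one solution $u=\bar\mu^2$ for $0<h<h_c$, where $J(h_c)=2g$. At $eB_c=h_c$ the pair becomes massless, and beyond it the vacuum itself is unstable to pairing, as in [1]. The full range of the problem is therefore $0<B<B_c$.

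## III. THE GAUSSIAN FLUCTUATIONS

The inverse pair propagator is given by Eq. (43) of [5], and the same kernel appears in Eq. (23) of [6]. With $z=[(\omega+2\mu)^2-p_3^2]/4$, it reads

$$
\Gamma^{-1}=\frac{h}{4\pi^2}\sum_sC_s\int_0^1\!dv\!\int_0^\infty\!d\lambda\,e^{-\lambda(M_s^2-zw)-\sigma{\bf p}_\perp^2/2h}\left[\Big(\frac1\lambda+zw+M_s^2\Big)\coth\xi+\frac{h-\sigma{\bf p}_\perp^2/2}{\sinh^2\xi}\right]-\frac1G,\tag{10}
$$

where $\sigma=(\cosh\xi-\cosh v\xi)/\sinh\xi$. Near the pole,

$$
2\pi^2\Gamma^{-1}\simeq a(z-u)-\tfrac14b\,{\bf p}_\perp^2 ,
$$

which gives (1) with $\kappa=b/a$. We show in Appendix A that

$$
a=P_u=L+\phi+u\langle(1+v^2)c\rangle,\qquad b=L+2u\langle1-\sigma_\xi\rangle .\tag{11}
$$

The difference $\delta=a-b$ is thus independent of the cutoff.

With $x=(1+v)/2$ and $y=(1-v)/2$, we have $\sigma=2/(\coth x\xi+\coth y\xi)$ and

$$
\sigma_\xi=2\,\frac{x\sinh^2y\xi+y\sinh^2x\xi}{\sinh^2\xi}.\tag{12}
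$$

The ratio $\sinh x\xi/\sinh\xi$ decreases with $\xi$ for $0<x<1$, so $\sigma_\xi$ decreases from $w/2$ to zero. Together with $(uK)'=K_2$, this gives

$$
b_h>0,\qquad b\ge b|_{h=0}=a_0(u),\qquad 0<b_u\le2K_2,\qquad a_u>0 .\tag{13}
$$

## IV. THE CONDENSATION TEMPERATURE IN A MAGNETIC FIELD

Equation (1) is the low density limit at a fixed field $B<B_c$, and $T_C$ always refers to this limit. In the strong coupling domain we write $t_C=T_C(B)/T_C(0)=\kappa^{2/3}(u_0/u)^{1/2}$.

Along the solution of (7), $du/dh=-P_h/a$. Differentiating (1) gives the two equivalent forms

$$
\frac32a\frac{d\ln T_C}{dh}=P_h\left(\frac3{4u}+\frac{a_u}a-\frac{b_u}b\right)-a_h+\frac{b_h}{\kappa},\tag{14}
$$

$$
\frac32b\frac{d\ln T_C}{dh}=\kappa\left(\frac{3P_h}{4u}-\delta_h\right)+\frac\delta a\,b_h+P_h\,\partial_u\frac\delta a .\tag{15}
$$

**Weak fields.** At fixed $u<1$, $P$ and $\delta$ are smooth even functions of $h$. We write

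$$
P=P_0+P_2h^2+P_4h^4+O(h^6),\qquad \delta=\delta_2h^2+\delta_4h^4+O(h^6),\qquad r_j=\frac{3P_j}{4u}-\delta_j .
$$

Appendix B gives

$$
P_2=\frac{1+uK}{6\epsilon^2},\qquad \delta_2=\frac{K_3+K_2-2K}{6u},\qquad r_2=\frac{F(u)}{48u\epsilon^4}.\tag{16}
$$

Only the first term of (15) contributes at order $h$. Therefore

$$
t_C=1-\rho\left(\frac{eB}{m^2-\bar\mu_0^2}\right)^2+O(B^4),\qquad \rho=-\frac{F(u_0)}{72\,u_0\,a_0(u_0)}.\tag{17}
$$

The coefficient $\rho$ was written in [5] as the difference of two terms and evaluated at $G_R/G_R^C=1.1$ and $1.5$. One of its denominators, Eq. (58) there, lacks a finite regulator contribution $-1/6$. Once this is restored, both denominators are proportional to $a_0$, as $a=P_u$ requires. The cutoff then drops out of the sign of $\rho$.

The Taylor series of $F$ is

$$
F=6-16u+\frac2{15}u^2-\sum_{j\ge3}k_{j-1}\left(3+\frac9{2j+1}-\frac5{j-1}\right)u^j .
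$$

Every bracket is positive, so $F$ decreases strictly from $6$ to $-\infty$ on $(0,1)$. Its only zero is

$$
u_*\simeq0.37113,\qquad \mu_*=m\sqrt{u_*}\simeq0.6092\,m .\tag{18}
$$

The corresponding coupling is $G_R/G_R^C=(L+2)/P_0(u_*)$. This equals $3.18$ for $\Lambda=100$ and $3.02$ for $\Lambda=1000$. At every larger coupling a weak field raises $T_C$.

At $u_0=u_*$ the sign is decided by the next order. We show in Appendix B that

$$
t_C=1+\frac{Q}{3a_0}h^4+O(h^6),\qquad Q<-0.6 .\tag{19}
$$

Thus $t_C(h_1)<1$ for some $h_1<h_c$. By continuity, this inequality persists for $u_0$ slightly below $u_*$. For such $u_0$, however, (17) gives $t_C>1$ at sufficiently small fields. Finally, as $h\to h_c$ we have $u\to0$ and $\kappa\to L/[L+\phi(h_c)]>0$, so $t_C\to\infty$. The temperature therefore rises, falls below its initial value, and rises again.

**A criterion independent of the model.** A neutral particle moving across a magnetic field sees an electric field in its rest frame, an effect familiar for excitons [9]. Consider any spinless neutral pair of mass $M$ whose mass shell can be expanded in a constant field. Lorentz and gauge invariance fix the second order to be

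$$
p^2=M^2-M(\alpha_EE'^2+\beta_MB'^2).
$$

Here $\alpha_E$ and $\beta_M$ are the electric and magnetic polarizabilities, and the rest frame fields obey $E'^2=B^2{\bf p}_\perp^2/M^2$ and $B'^2=B^2+E'^2$. The rest mass becomes $M-\beta_MB^2/2$, and $\kappa=1-(\alpha_E+\beta_M)B^2/M$. For an ideal gas of such pairs, (1) gives

$$
t_C\simeq1-\frac{4\alpha_E+\beta_M}{6M}B^2 .\tag{20}
$$

Baldin's sum rule [10] makes $\alpha_E+\beta_M$ positive, so that $\kappa<1$, but it leaves the sign in (20) open. In the present model $\beta_M>0$ and $\alpha_E/\beta_M=u_0\delta_2/P_2-1$. This ratio diverges for shallow pairs, equals $-1/4$ at $u_*$, and tends to $-1$ for deeply bound pairs.

**Arbitrary fields.** We prove in Appendix C that $a_h/P_h$ never exceeds its weak field value:

$$
\frac{a_h}{P_h}\le\frac{P_2'}{P_2}=\frac1{\epsilon^2}\left[1+\frac{1+K}{2(1+uK)}\right]\le\frac2{\epsilon^2}.\tag{21}
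$$

Inserting (13) and (21) into (14), we obtain

$$
\frac32a\frac{d\ln T_C}{dh}>\frac{P_h}{u}\left(\frac34-\frac{uP_2'}{P_2}-\frac{2uK_2}{L}\right).\tag{22}
$$

Both subtracted terms increase with $u$, because $P_2$ and $K_2$ have positive Taylor coefficients. At $u=1/4$, where $K=2\pi/(3\sqrt3)$, they are less than $0.617$ and $0.082$. Hence $T_C$ increases whenever $\bar\mu\le m/2$.

Since $\bar\mu$ decreases with the field, this covers all fields if $\bar\mu_0\le m/2$. By (9), that condition is $G_R/G_R^C\ge4(L+2)/(L+2-\pi/\sqrt3)$, and it holds for all $G_R\ge4.8\,G_R^C$.

Inequality (21) also limits the depth of the inverse catalysis. We integrate it over $h$ at fixed $u$ and use $P=g<g_C$, which gives

$$
a-a_0\le\frac{2(g_C-P_0)}{\epsilon^2}=2(L+2+2uK)\le4a_0 .\tag{23}
$$

As $b\ge a_0$, we have $\kappa\ge1/5$ and $t_C\ge5^{-2/3}>1/3$.

The weak coupling domain needs a different argument, since $u$ approaches 1 there. It is given in Appendix D. Collecting the results, we arrive at the following.

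***Theorem.*** *Let $L\ge9$ and $0<B<B_c$.*

1. *If $G_R\le\frac45G_R^C$, then $dT_C/dB>0$ at every field. The same holds for each fixed ratio $G_R/G_R^C<1$ once $L$ is large enough.*
2. *In the strong coupling domain, a weak field lowers $T_C$ if $\bar\mu_0\ge\mu_*$ and raises it if $\bar\mu_0<\mu_*$.*
3. *There is a cutoff dependent $\mu_{**}\in[m/2,\mu_*)$ such that, for $\mu_{**}<\bar\mu_0<\mu_*$, $T_C$ first rises, then falls below $T_C(0)$, and then rises above it.*
4. *At any coupling, $dT_C/dB>0$ wherever $\bar\mu\le m/2$. If $\bar\mu_0\le m/2$, this holds at every field.*
5. *In the strong coupling domain, $T_C(B)>T_C(0)/3$ at every field.*

## V. CONCLUSIONS AND OUTLOOKS

Inverse magnetic catalysis of relativistic bound pairs is an effect of intermediate coupling. For $L\ge9$ it is absent at all fields unless $0.8<G_R/G_R^C<4.8$. Its presence at weak field is decided by the pair mass alone, through (2). The strong couplings tabulated in [5] lie inside the range where it occurs. For deeper binding, the decrease of the pair mass outweighs the anisotropy, and the change between the two behaviors passes through a re-entrant regime.

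Some questions remain open. We have not proved monotonicity for $0.8<G_R/G_R^C\le1$ at moderate cutoffs. Nor have we counted the turning points for $\bar\mu_0>m/2$, or found the width of the re-entrant window, which may be small.

The theorem concerns the Gaussian approximation at low density. At a fixed density, (1) fails close to $B_c$, where $T_C$ becomes comparable to $\bar\mu$ and antipairs must be included, as in the relativistic BEC regime of [11]. The criterion (20) does not rely on the one-loop kernel, and it can be applied to any dilute gas of spinless neutral pairs whose polarizabilities are known.

## APPENDIX A

Here we derive (11) and record some elementary estimates. With $D_s=M_s^2-uw$, Eq. (10) gives

$$
b=\sum_sC_s\int_0^1dv\int_0^\infty d\lambda\,e^{-\lambda D_s}\,\sigma\left[\Big(\frac1\lambda+D_s+2uw\Big)\coth\xi+\frac{2h}{\sinh^2\xi}\right].
$$

Let $\tau=\sinh v\xi/\sinh\xi$ and $R=\tau+v\sigma\coth\xi$. Differentiation shows that

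$$
\sigma_\xi=1-v\tau-\sigma\coth\xi,\qquad \sigma_v=-\xi\tau,\qquad R_v=(\sigma+\xi\sigma_\xi)\coth\xi+\frac{\xi\sigma}{\sinh^2\xi}.\tag{A1}
$$

We integrate the term containing $D_s$ by parts in $\lambda$. The boundary term does not depend on $M_s$ and cancels in the sum. The factor multiplying $e^{-\lambda D_s}$ becomes $R_v/\lambda+2uw\sigma\coth\xi$.

Next we integrate by parts in $v$, using $R|_{v=0}=0$ and $R|_{v=1}=1$. The boundary term is $\int d\lambda\,\lambda^{-1}\sum_sC_se^{-\lambda M_s^2}=L$. The remaining factor is $2u(vR+w\sigma\coth\xi)=2u(1-\sigma_\xi)$, and its regulator terms are $O(M_s^{-2})$. This is the formula for $b$.

At ${\bf p}_\perp=0$, the same partial integration in $\lambda$ reduces the bracket of (10) to $(1/\lambda+2zw)\coth\xi+2zv^2\coth\xi-2zv^2\coth\xi$. The combination $1/\lambda-2zv^2$, multiplied by the exponential, is the $v$ derivative of $v\lambda^{-1}e^{-\lambda(M_s^2-zw)}$. It produces $J$ and the quadratic divergence, while the remainder $2z\coth\xi$ produces $z(L+Y)$. Thus $2\pi^2\Gamma^{-1}=P(z,h)-g$ and $a=P_u=L+Y+uY_u$.

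The derivative of $\phi(h/D)-\ln D$ with respect to $D$ is $-\int d\lambda\,e^{-\lambda D}c$. Differentiating $Y$, or integrating it by parts in $v$, we find

$$
Y_u=\langle wc\rangle,\qquad Y=\phi+2u\langle v^2c\rangle ,\tag{A2}
$$

which gives the formula for $a$.

The partial fraction expansions

$$
c-1=\sum_{j\ge1}\frac{2\xi^2}{\xi^2+j^2\pi^2},\qquad \chi\equiv\xi c'=\sum_{j\ge1}\frac{4j^2\pi^2\xi^2}{(\xi^2+j^2\pi^2)^2}\tag{A3}
$$

show that $(c-1)/\xi^2$ and $\chi/\xi^2$ are positive and decreasing. The same is then true of $\phi/h^2$ and $\phi'/h$. Since $J=\int_1^\infty dD\,\phi(h/D)$, it follows that

$$
hJ'=J+\phi,\qquad J\ge\phi,\qquad h\phi'\le2\phi,\qquad Y_h\le K_2\phi' .\tag{A4}
$$

From $e^{-2\xi}\le c-\xi\le e^{-\xi}$ and Frullani's integral we obtain

$$
\ln(1+h)\le h-\phi\le\ln(1+2h),\qquad -\ln(1+2h)\le Y-hK\le\min(2-2\epsilon^2K,\,-\ln h).\tag{A5}
$$

Finally, Binet's formula for Euler's gamma function gives

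$$
J=h\ln\frac h\pi+\ln2h+1+2h\ln\Gamma\!\left(1+\frac1{2h}\right).
$$

By convexity, $\ln\Gamma(1+x)\ge-\gamma_Ex$ for $x\ge0$, and $\ln\Gamma(1+x)\le0$ for $0\le x\le1$. Hence

$$
J\ge h\ln(h/\pi)+\ln h+1.11,\qquad J(8)<12 .\tag{A6}
$$

## APPENDIX B

This appendix carries the weak field expansion to fourth order. We insert

$$
c=1+\frac{\xi^2}3-\frac{\xi^4}{45}+O(\xi^6),\qquad 2\sigma_\xi=w-\frac{w^2\xi^2}4+\frac{w^2(2+w)\xi^4}{72}+O(\xi^6)
$$

into (7) and (11). The remainders are uniform in $v$ and $\xi$, so the expansions can be integrated term by term. With $b=a_0+b_2h^2+b_4h^4+O(h^6)$, the result is

$$
P_2=\frac16+\frac u3K_2,\qquad P_4=-\frac1{45}-\frac{2u}{15}K_4,\qquad b_2=\frac{K_3-2K_2+K}{2u},
$$

$$
b_4=-\frac{2(K_5-2K_4+K_3)}{3u}-\frac{K_5-3K_4+3K_3-K_2}{3u^2},\qquad \delta_j=P_j'-b_j .\tag{B1}
$$

The recurrences (8) then give (16), together with

$$
P_4'=-\frac2{15}(4K_5-3K_4),\qquad \delta_2'=\frac{3K_4-2K_3-5K_2+4K}{6u^2}.
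$$

Now let $u_0=u_*$, so that $u=u_*-P_2h^2/a_0+O(h^4)$. The right side of (15) equals $2Qh^3+O(h^5)$, where

$$
Q=2r_4+\frac{-P_2r_2'+\delta_2b_2+P_2\delta_2'}{a_0}-\frac{P_2\delta_2a_0'}{a_0^2}.
$$

At $u_*$ we have $3P_2=4u\delta_2$, and therefore $P_2r_2'=\delta_2P_2'-\frac43\delta_2^2-P_2\delta_2'$. Using $b_2=P_2'-\delta_2$, $a_0'>0$ and $a_0\ge9$, we obtain

$$
Q<2r_4+\frac19\left(2P_2\delta_2'+\frac13\delta_2^2\right).\tag{B2}
$$

The right side is an elementary function of $u_*$. From (8),

$$
(K_1,\dots,K_5)\simeq(1.35593,\ 1.87314,\ 2.63148,\ 3.75207,\ 5.41934).
$$

These values give

$$
P_2\simeq0.3984,\quad \delta_2\simeq0.8051,\quad \delta_2'\simeq2.482,\quad P_4\simeq-0.2079,\quad \delta_4\simeq0.039,\quad r_4\simeq-0.459 .
$$

Thus $Q<-0.91+2.2/9<-0.6$, and integrating (15) yields (19).

## APPENDIX C

***Lemma 1.*** *Inequality (21) holds for all $0<u<1$ and $h>0$.*

*Proof.* Let $W(x)=\frac12+x\int_0^1dv\,e^{xw}$. From (6) and (7),

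$$
P_h=h\int_0^\infty d\lambda\,e^{-\lambda}W(\lambda u)\frac{\chi}{\xi^2},\qquad ua_h=h\int_0^\infty d\lambda\,e^{-\lambda}\lambda u\,W'(\lambda u)\frac{\chi}{\xi^2}.
$$

Since $W$ has positive Taylor coefficients, $xW'/W$ is increasing. By (A3), $\chi/\xi^2$ is decreasing. Chebyshev's integral inequality with the weight $e^{-\lambda}W(\lambda u)$ shows that $ua_h/P_h$ can only grow if $\chi/\xi^2$ is replaced by a constant. This replacement gives $uP_2'/P_2$. The last inequality in (21) follows from $\epsilon^2K\le1$. ∎

## APPENDIX D

In this appendix we prove part 1 of the Theorem. The idea is to compare the solution of the gap equation with the curves of constant $\epsilon^2/h$, along which the derivatives of $P$, $a$ and $b$ are simple. These curves are generated by ${\cal R}=h\partial_h-\epsilon^2\partial_u$. We define

$$
q=g-g_C,\qquad \eta=\frac{Y-2-2\epsilon^2-2q}{\epsilon^2},\qquad Z=\langle v(\xi\tau)_\xi\rangle,\qquad \Omega=\kappa\epsilon^2\left(\frac{\delta_u}\delta-\frac{b_u}b\right).
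$$

The gap equation becomes

$$
uY+\tfrac12J=\epsilon^2L+2+q .\tag{D1}
$$

***Lemma 2.*** *Along the solution of (D1),*

$$
3uab\,h\frac{d\ln T_C}{dh}=(L-2u+2uZ-u\eta\Omega)\,\delta+b\left(\tfrac32hP_h-Y+2uZ\right).\tag{D2}
$$

*Proof.* We have ${\cal R}D=D-v^2$. For a function $X(v,\xi)$, the $\lambda$ integral in $\langle X\rangle$ is homogeneous of degree $-1$ in $(D,h)$. Hence ${\cal R}\langle X\rangle=\langle(\lambda v^2-1)X\rangle$. A partial integration in $v$ gives

$$
2{\cal R}(u\langle X\rangle)=\langle vX_v-X\rangle-\int_0^\infty d\lambda\,e^{-\lambda}X(1,\xi).
$$

We apply this to $X=2-2\sigma_\xi$, using $\sigma_v=-\xi\tau$, to obtain ${\cal R}b$.

The same scaling argument and (A2) give ${\cal R}Y=-1+\langle v^2c\rangle=-1+(Y-\phi)/2u$. With (A4) and (D1),

$$
{\cal R}P=P-L-u-\tfrac12Y=-\tfrac12\epsilon^2\eta .
$$

The first equality holds identically in $(u,h)$. We differentiate it using $\partial_u{\cal R}={\cal R}\partial_u+\partial_u$ to obtain ${\cal R}a$. The two results are

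$$
2u{\cal R}b=L-2u+2uZ-b,\qquad 2u{\cal R}a=L-2u+Y-a .
$$

Along the solution, $h\,d/dh={\cal R}+(\epsilon^2\eta/2a)\partial_u$ and $h\,du/dh=-hP_h/a$. Applying these to $\frac32\ln T_C=\ln b-\ln a-\frac34\ln u+{\rm const}$ yields (D2). ∎

***Lemma 3.*** *For all $u$ and $h$, $Z\ge0$ and $Y-2uZ\le\frac32hP_h$.*

*Proof.* Integrating by parts in $\lambda$ and using $\sinh v\xi\ge v\xi$, we find

$$
Z=\frac{\langle vD\xi\tau\rangle}h\ge\frac1h\left\langle\frac{v^2D\xi^2}{\sinh\xi}\right\rangle=\left\langle v^2\Big(\frac{\xi^2}{\sinh\xi}\Big)'\right\rangle,
$$

and the middle expression is positive. Moreover,

$$
\frac54\chi-c+\Big(\frac{\xi^2}{\sinh\xi}\Big)'=\frac{\xi\left(\frac12\sinh2\xi+8\sinh\xi-4\xi\cosh\xi-5\xi\right)}{4\sinh^2\xi}\ge0,
$$

because the bracket equals $\sum_{j\ge2}(4^j-8j+4)\xi^{2j+1}/(2j+1)!$. With (A2), this gives

$$
Y-2uZ\le\phi+\tfrac54h(Y_h-\phi').
$$

From $\epsilon^2K\le1-u/3$ we have $K_2\le(1-2u/3)/\epsilon^4$. This implies $(5-6u)K_2\le6$, since $2u^2-\frac83u+1>0$. Using $hP_h=\frac12(J+\phi)+uhY_h$ and (A4), we conclude that

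$$
Y-2uZ-\tfrac32hP_h\le\tfrac14(\phi+h\phi')-\tfrac34J\le\tfrac34(\phi-J)\le0 .\qquad∎
$$

***Lemma 4.*** *If $q\ge11/4$, then $\delta>0$ and $0\le\Omega\le3$ along the solution.*

*Proof.* We first show that $h>8\epsilon^2$. With $\epsilon=\cos\theta$ we have $uK=\theta\tan\theta\le\pi/(2\epsilon)-1$, because $\theta\sin\theta+\cos\theta\le\pi/2$. Suppose that $h\le8\epsilon^2$. Then (A5) gives $u(Y-2)\le3\pi\epsilon-6\epsilon^2$. Since $J/h$ increases, (A6) gives $J\le12\epsilon^2$. Thus $u(Y-2)+J/2\le3\pi\epsilon$. By (D1), the same quantity is at least $11\epsilon^2+11/4\ge11\epsilon$, a contradiction.

Next let $A=hK_2=h+u\langle(1+v^2)\xi\rangle$ be the lowest Landau level part of $a$. By (11),

$$
A-\delta=h-\phi+u\langle X\rangle,\qquad X=2-2\sigma_\xi-(1+v^2)(c-\xi).
$$

Since $0\le2\sigma_\xi\le w$ and $0\le c-\xi\le1$, we have $0\le X\le2$. Hence

$$
0\le A-\delta\le2uK+\ln(1+2h),\qquad 0\le A_u-\delta_u\le2K_2 .\tag{D3}
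$$

For $h>8\epsilon^2$,

$$
\frac A2=\frac h{4\epsilon^2}+\frac{hK}4+\frac{uhK}{4\epsilon^2}\ge2+\frac h4+2uK\ge\ln(1+2h)+2uK .
$$

Therefore $A/2\le\delta\le A$, and $0<\kappa<1$.

Chebyshev's inequality applied to $K'=\int dv\,w/D^2$, together with $w\le1$, gives $\frac23K_2\le K'\le K_2$. So $\epsilon^2A_u=A+hK'/2$ lies between $\frac43A$ and $\frac32A$. Since $2\epsilon^2K_2<A/4$, (D3) yields $A\le\epsilon^2\delta_u\le\frac32A$. It follows that $1\le\epsilon^2\delta_u/\delta\le3$.

Finally, (13) and (9) give $0<\epsilon^2b_u\le1+K\le a_0\le b$. These bounds imply $0\le\Omega\le3$. ∎

***Lemma 5.*** *For all $u$ and $h$, $\epsilon^2Y-J/2\le5/3$.*

*Proof.* For $h\le1$, (A5) gives $\epsilon^2Y\le h+2\epsilon^2(1-\epsilon^2)\le3/2$. For $h\ge1$ it gives $\epsilon^2Y\le(1-u/3)h-\epsilon^2\ln h$, so that

$$
2\epsilon^2Y-J\le u\left(\tfrac43h-J\right)+\epsilon^2(2h-2\ln h-J).
$$

We use (A6) and the elementary bound $kh-h\ln(h/\pi)\le\pi e^{k-1}$. The first bracket is at most $\pi e^{1/3}-1.11$. For $h\ge4$, the second is at most $\pi e-3\ln4-1.11$. For $1\le h\le4$ we have $3\ln h\ge h-1$, and the second is at most $\pi-0.11$. All three numbers are below $10/3$. ∎

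*Proof of part 1 of the Theorem.* For $q\ge11/4$, Lemmas 2 to 4 show that $dT_C/dh>0$ whenever $2u+3u\eta<L$, and in particular whenever $\eta\le0$. Lemma 5 and (D1) give $Y\le\epsilon^2L+q+11/3$, that is,

$$
\epsilon^2\eta\le\epsilon^2(L-2)-\left(q-\tfrac53\right).\tag{D4}
$$

If $G_R\le\frac45G_R^C$, then $q\ge(L+2)/4\ge11/4$. Maximizing over $u$, we obtain

$$
2u+3u\eta\le(3L-4)u-\frac{3L-14}4\,\frac u{1-u}\le\left(\sqrt{3L-4}-\tfrac12\sqrt{3L-14}\right)^2<L .
$$

The last step is equivalent to $23L^2-204L-4>0$, which holds for $L\ge9$.

Now fix any ratio $G_R/G_R^C<1$. Then $g$ and $q$ are proportional to $L+2$, so $q\ge11/4$ for large $L$. Suppose that $\eta>0$ at some field. Then $Y-2>2q$, and (D4) gives $\epsilon^2L>q-5/3$. By (A5),

$$
h\ge\epsilon^2(Y-2)>\frac{2q(q-5/3)}{L},
$$

which grows linearly with $L$. But $J(h)<2g$ and (A6) require $h=O(L/\ln L)$. For large $L$ we therefore have $\eta\le0$ at every field, and $T_C$ increases. ∎

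## References

[1] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Nucl. Phys. B **462**, 249 (1996).

[2] G. S. Bali *et al.*, JHEP **02** (2012) 044.

[3] K. Fukushima and Y. Hidaka, Phys. Rev. Lett. **110**, 031601 (2013).

[4] B. Feng, D.-f. Hou and H.-c. Ren, arXiv:1412.1647.

[5] B. Feng, D.-f. Hou, H.-c. Ren and P.-p. Wu, Phys. Rev. D **93**, 085019 (2016), arXiv:1512.08894. Equation numbers refer to the arXiv version.

[6] M. Coppola, D. Gomez Dumm, S. Noguera and N. N. Scoccola, arXiv:1907.05840.

[7] B. Sheng, Y. Wang, X. Wang and L. Yu, arXiv:2010.05716.

[8] T. G. Khunjua, arXiv:2611.33018.

[9] D. G. Thomas and J. J. Hopfield, Phys. Rev. **124**, 657 (1961).

[10] A. M. Baldin, Nucl. Phys. **18**, 310 (1960).

[11] Y. Nishida and H. Abuki, Phys. Rev. D **72**, 096004 (2005).
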